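\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A formula for a normal word with $x_{2n}=x_n$,\\
and short proofs on finite-state independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becher, Carton and Heiber constructed a normal word with $x_{2n}=x_n$, and
deduced that two normal words with a normal join need not be finite-state
independent. We replace their construction by a closed formula whose normality
follows from a half-page count: $x_n$ is a bit of $n$, and consecutive indices
select different bits. We also give short proofs of their other two theorems,
that almost all pairs are independent and that independent normal words have a
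normal join. A small change to the formula gives, in every base, a normal word
with $x_{pn}=x_n$ for all $p$ in any given finite set of primes, as asked for
by Aistleitner, Becher and Carton.
\end{abstract}

\section{Introduction}

Let $A=\{0,\dots,b-1\}$ with $b\ge2$. A word $x=x_1x_2\cdots$ over $A$ is
\emph{normal} if, for every $k$, each word of length $k$ has frequency $b^{-k}$
among the \emph{windows} $x_n\cdots x_{n+k-1}$. One may count all windows or,
as in \cite{BCH}, only the \emph{aligned} ones, with $n\equiv1\pmod k$. The two
definitions are classically equivalent, and we verify both for our formulas.
The \emph{join} of $x$ and $y$ is $x\vee y=x_1y_1x_2y_2\cdots$.

Becher, Carton and Heiber \cite{BCH} call two words \emph{independent} if
neither helps a finite automaton to compress the other (see
Section~\ref{sec:def}). They prove three results.
\begin{enumerate}
\item[(A)] One can construct a normal binary word with $x_{2n}=x_n$ for all
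$n$. Hence two normal words with a normal join need not be independent.
\item[(B)] Almost all pairs of words are independent.
\item[(C)] The join of two independent normal words is normal.
\end{enumerate}

\paragraph{Previous proofs.}
The construction for (A) in \cite{BCH}, also presented in \cite{BC}, builds
``perfect'' words by a two-case recursion. Its analysis uses a large deviation
bound for block counts, the hot spot criterion for normality, and an aligned
version of that criterion. Shen showed that almost every word with $x_{2n}=x_n$
is normal (see \cite{BCH,ABC}). This gives a short route to existence, but does
not exhibit a word. Aistleitner, Becher and Carton \cite{ABC} extended Shen's
result to the constraints $x_{pn}=x_n$, $p\in P$, for any finite set $P$ of
primes. They noted that the construction of \cite{BCH} extends to any base and
any single prime, and raised the problem of a construction for general finite
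$P$. Becher, Marchionna and Tenenbaum \cite{BMT} constructed such words with
the correct frequencies of single letters.

The proof of (B) in \cite{BCH} counts configurations, after bounding the speed
of the oracle head by means of ``forward words'' and the normality of the
oracle. The proof of (C) uses subsequential limit distributions, conditional
prefix codes and an entropy computation. Alternatively, (C) follows from the
characterization of independence by shufflers due to \'Alvarez, Becher and
Carton \cite{AlBC}, and (B) follows from that characterization together with
Pulari's results on random shuffles \cite{Pul}.

\paragraph{What is new.}
The main contribution is Theorem~\ref{thm:word}, a closed formula for a word as
in (A). Its proof uses no recursion, probability, tail estimate or normality
criterion. It partitions all but $o(N)$ of the first $N$ indices into classes on
which the windows are \emph{exactly} equidistributed. The same idea solves the
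problem of \cite{ABC} (Theorem~\ref{thm:primes}).

For (B) we keep the counting step of \cite{BCH}, but replace the analysis of the
oracle by one pigeonhole argument. This proves more: the oracle can be any word,
normal or not (Theorem~\ref{thm:ae}). For (C) we use only Chebyshev's inequality
and a code with a one-letter flag (Theorem~\ref{thm:join}).

\section{The normal word}\label{sec:word}

Number the bits of an integer from the right, so that bit $p$ of $m$ is
$\fl{m/2^p}\bmod2$. For $m\ge1$ let $\ell(m)$ be the number of binary digits of
$m$, and put
\[
 t(m)=\fl{\log_8\ell(m)},\qquad a(m)=2^{t(m)}+\bigl(m\bmod 2^{t(m)}\bigr).
\]
Thus $a(m)$ consists of the last $t(m)$ bits of $m$ with a $1$ in front, and
\begin{equation}\label{eq:size}
 \tfrac12\,\ell(m)^{1/3}<2^{t(m)}\le a(m)<2\,\ell(m)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:word}
Define
\[
 x_n=\text{bit $a(m)^2$ of $m$},\qquad\text{where $m$ is the odd part of $n$}.
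\]
Then $x_{2n}=x_n$ for all $n$, and $x$ is normal.
\end{theorem}

The last bits of $n$ serve as the address of a bit in the middle of $n$, as in
the multiplexer function of circuit complexity. Consecutive integers usually
have the same middle bits but different addresses.

\begin{proof}
The integers $n$ and $2n$ have the same odd part, so $x_{2n}=x_n$.

Fix $k$, let $N$ be large, and put $L=\ell(N)$, $g=\fl{L^{1/4}}$ and
$h=\fl{L/2}$. Call the bit positions in $[2g,h)$ \emph{free}. Put two integers
in the same \emph{class} if they differ only at free positions. A class is
\emph{good} if it lies in $[2^h,N]$ and, for its members $n$, none of
$n,\dots,n+k-1$ is divisible by $2^g$. The last condition depends only on the
last $g$ bits of $n$. So the good classes cover all but $O(2^h+N/2^g)=o(N)$ of
the integers in $[1,N]$. It suffices to show that, as $n$ ranges over a good
class, the window $x_n\cdots x_{n+k-1}$ takes all $2^k$ values equally often.

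For $0\le i<k$ write $n+i=2^{v_i}m_i$ with $m_i$ odd, and put
\[
 t_i=t(m_i),\qquad a_i=a(m_i),\qquad p_i=a_i^2+v_i .
\]
By definition, $x_{n+i}$ is bit $p_i$ of $n+i$. Since the class is good,
$v_i<g$, and $n+i$ differs from $n$ only in the last $g$ bits. In particular
$\ell(m_i)=\ell(n)-v_i$ lies between $h-g$ and $L$. By \eqref{eq:size}, both
$2^{t_i}$ and $a_i$ have order $L^{1/3}$. So for large $N$,
\[
 \max(k,t_i)<g<2^{t_i}\le a_i\qquad\text{and}\qquad 3g\le p_i<h .
\]
Thus $p_i$ is a free position, and $x_{n+i}$ is bit $p_i$ of $n$.

\emph{Each $p_i$ is constant on the class.} Indeed, $\ell(n)$ and the last $2g$
bits of $n+i$ are constant. They determine $v_i$, then $t_i$, and then $a_i$,
because $v_i+t_i<2g$.

\emph{The $p_i$ are distinct.} Since $v_i<a_i$, the number $p_i$ determines
$a_i=\fl{\sqrt{p_i}}$, and hence also $v_i$ and $t_i=\ell(a_i)-1$. So $p_i=p_j$
gives $n+i\equiv2^{v_i}a_i\equiv n+j\pmod{2^{t_i}}$. As $2^{t_i}>k$, this forces
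$i=j$.

The window therefore lists the bits of $n$ at $k$ fixed, distinct, free
positions. So it takes all values equally often.
\end{proof}

\paragraph{Aligned windows.}
The same count handles these. A good class is an arithmetic progression with
difference $2^{2g}$. Cut it into pieces of $2^g$ consecutive terms. Since
$p_i\ge3g$, the window is constant on each piece, and so each word is the window
of equally many pieces. The numbers of terms $n\equiv1\pmod k$ in two pieces of
a class differ by at most one. There are at most $N/2^g$ pieces in all, so the
aligned counts of any two words of length $k$ differ by $o(N)$.

\section{A normal join does not imply independence}\label{sec:def}

We recall the model of \cite{BCH}. A \emph{machine} has finitely many states,
one of them initial, and two one-way tapes, holding an \emph{input} $x$ and an
\emph{oracle} $y$. The current state determines from which of the tapes the next
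transition reads a letter. The state and the letters read determine at most one
transition, which writes a finite word over $A$ and sets the next state. A
machine $C$ \emph{accepts} $(x,y)$ if its run reads all of $x$ and $y$ and
writes an infinite word, denoted $C(x,y)$. It is a \emph{compressor} if the
partial map $x\mapsto C(x,y)$ is injective for every $y$.

For an accepted pair, let $\rho_C(x/y)$ be the lower limit, along the run, of
the number of letters written divided by the number of input letters read. Let
$\rho(x/y)$ be the infimum of $\rho_C(x/y)$ over the compressors that accept
$(x,y)$. Define $\rho(x)$ in the same way, with no oracle tape. A machine can
ignore the oracle letters it reads, and it can copy its input, so
\begin{equation}\label{eq:rho}
 \rho(x/y)\le\rho(x)\le1 .
\end{equation}
The words $x$ and $y$ are \emph{independent} if $\rho(x/y)=\rho(x)>0$ and
$\rho(y/x)=\rho(y)>0$.

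The second half of (A) now follows as in \cite{BCH}.

\begin{corollary}
Let $x$ be the word of Theorem~\ref{thm:word} and let $z=x_1x_3x_5\cdots$. Then
$z$, $x$ and $z\vee x$ are normal, but $z$ and $x$ are not independent.
\end{corollary}

\begin{proof}
We have $z\vee x=x$. The aligned $k$-windows of $z$ consist of the odd-numbered
letters of the aligned $2k$-windows of $x$, so $z$ is normal. Let $C$ repeatedly
read $K$ input letters and $2K$ oracle letters. It writes $0$ if the input block
consists of the odd-numbered letters of the oracle block. Otherwise it writes
$1$ followed by the input block. This is a compressor with $\rho_C(z/x)\le1/K$.
As $K$ is arbitrary, $\rho(z/x)=0$.
\end{proof}

\section{Almost all pairs are independent}

Fix a machine with $s$ states and an arbitrary oracle $y$, and consider the runs
on all inputs. The \emph{position} of a run is the number of oracle letters it
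has read so far. A run \emph{arrives} at $j$ at the first moment when its
position is $j$.

\begin{lemma}\label{lem:pos}
For $n\ge1$, there are at most $(n+1)^s$ positions from which some run reads its
$n$-th input letter.
\end{lemma}

\begin{proof}
Let $S_j(i)$ be the set of states in which some run arrives at $j$ having read
at most $i$ input letters. The chain $S_j(0)\subseteq\dots\subseteq S_j(n-1)$
has at most $(n+1)^s$ possible values. We show that any two positions $j<j'$ as
in the statement have different chains.

Start the machine in state $q$ at position $j$. If it arrives at $j'$ without
reading input, let $f(q)$ be its state on arrival. Otherwise leave $f(q)$
undefined. Let $i$ be least such that some run reads its $(i+1)$-th input letter
from a position in $[j,j')$; then $i<n$. That run arrives at $j$ in a state of
$S_j(i)$ at which $f$ is undefined. By minimality, a run that arrives at $j'$
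having read at most $i$ input letters has read none of them from $[j,j')$. Hence
$S_{j'}(i)\subseteq f(S_j(i))$, and so $|S_{j'}(i)|<|S_j(i)|$.
\end{proof}

The lemma is an automaton analogue of the known polynomial growth of graphs of
bounded cutwidth; see for example \cite[Lemma~4.13]{cut}.

\begin{theorem}\label{thm:ae}
For every word $y$, almost every $x$ satisfies $\rho(x/y)=1$. Consequently,
almost all pairs $(x,y)$ are independent.
\end{theorem}

\begin{proof}
Fix $y$, a compressor $C$ with $s$ states, and a rational
$\varepsilon\in(0,1)$. Consider only those $x$ for which $(x,y)$ is accepted.
Stop the run just before it reads $x_n$, and record the state $q$, the position
$j$ and the output $w$ so far. The triple $(q,j,w)$ determines
$x_1\cdots x_{n-1}$. Indeed, if $x'$ gives the same triple, then the input
$x'_1\cdots x'_{n-1}x_nx_{n+1}\cdots$ is accepted with the same output as $x$,
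and so equals $x$. By Lemma~\ref{lem:pos}, the set of $x$ with
$|w|\le(1-\varepsilon)n$ therefore has measure at most
\[
 s\,(n+1)^s\,b^{(1-\varepsilon)n+1}\,b^{-(n-1)}
 =s\,b^2(n+1)^s\,b^{-\varepsilon n}.
\]
This is summable in $n$. By the Borel--Cantelli lemma, the $x$ with
$\rho_C(x/y)<1-\varepsilon$ form a null set. There are countably many choices of
$C$ and $\varepsilon$, which proves the first claim.

The function $\rho(x/y)$ is Borel, being obtained from finite runs by countable
operations. By Fubini's theorem and symmetry, almost every pair has
$\rho(x/y)=\rho(y/x)=1$. Such a pair is independent by \eqref{eq:rho}.
\end{proof}

\section{Independence implies a normal join}

It is a classical theorem that every normal word $x$ has $\rho(x)=1$; see
\cite{BH,BCH15}. As in \cite{BCH}, we use it only to restate the hypothesis of
(C): independent normal words satisfy $\rho(x/y)=1$. So (C) follows from the
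next statement, which is also in \cite{BCH}. The proof uses the standard device
of giving short codes to atypical blocks.

\begin{theorem}\label{thm:join}
If $y$ is normal and $\rho(x/y)=1$, then $x\vee y$ is normal.
\end{theorem}

\begin{proof}
Suppose that $x\vee y$ is not normal. Its aligned frequencies then fail at some
length $k$, and hence at length $2k$. Cut $x=u_1u_2\cdots$ and $y=v_1v_2\cdots$
into blocks of length $k$. For some $u,v\in A^k$, the indices $i$ with
$(u_i,v_i)=(u,v)$ do not have density $b^{-2k}$. Put
\[
 Z_i=\mathbf 1[v_i=v]\,\bigl(\mathbf 1[u_i=u]-b^{-k}\bigr).
\]
Since $y$ is normal, $\limsup_n|Z_1+\dots+Z_n|/n>2\varepsilon$ for some
$\varepsilon\in(0,1)$.

Choose integers $d>1/\varepsilon$ and $r\ge b^d/\varepsilon^2$, and let $K=kr$.
A pair $(U,V)\in A^K\times A^K$ consists of $r$ pairs of $k$-blocks. Call it
\emph{biased} if the sum of the corresponding $r$ values of $Z$ exceeds
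$\varepsilon r$ in absolute value. For fixed $V$ and uniformly random $U$, these
values are independent, with mean $0$ and variance at most $1$. By Chebyshev's
inequality, at most $b^K/(\varepsilon^2r)\le b^{K-d}$ words $U$ form a biased
pair with $V$.

Let $C$ read its two tapes in blocks $U,V$ of length $K$. On an unbiased pair it
writes $0U$. On a biased pair it writes $1$, followed by $K-d$ letters giving
the rank of $U$ among the words biased with $V$. Given the oracle, the output
can be decoded, so $C$ is a compressor.

For infinitely many $J$ we have $|Z_1+\dots+Z_{rJ}|>2\varepsilon rJ$. Since
$|Z_i|\le1$, at least $\varepsilon J$ of the first $J$ pairs of $K$-blocks of
$(x,y)$ are then biased. Hence $\rho_C(x/y)\le(K+1-\varepsilon d)/K<1$, a
contradiction.
\end{proof}

\section{Any base and any finite set of primes}

The proofs of (A), (B) and (C) are complete. We finish by showing that replacing
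$2^{a^2}$ by $(a^2)!$ in Theorem~\ref{thm:word} solves the problem of
\cite{ABC}. It also gives (A) over every alphabet.

\begin{theorem}\label{thm:primes}
Let $b\ge2$ and let $P$ be a finite nonempty set of primes. Let $m$ be the
largest divisor of $n$ with no prime factor in $P$, and define
\[
 x_n=\left\lfloor\frac{m}{(a(m)^2)!}\right\rfloor\bmod b .
\]
Then $x_{pn}=x_n$ for all $p\in P$ and all $n$, and $x$ is normal.
\end{theorem}

\begin{proof}
Only normality needs proof. Fix $k,e\ge1$ and put $R=k\prod_{p\in P}p^e$.
Implied constants may depend on $b$ and $R$. For large $N$ put
\[
 L=\ell(N),\qquad T=2^{t(N)},\qquad M=bR\,(4T^2)! .
\]
By \eqref{eq:size}, $T\to\infty$ and $M=N^{o(1)}$. A \emph{class} now consists
of the integers in an interval $[cM,(c+1)M)$ with a given residue modulo $RT$.
For $0\le i<k$ write $n+i=s_im_i$, where $m_i$ is the largest divisor of $n+i$
with no prime factor in $P$. We discard three kinds of classes in turn.

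\begin{enumerate}
\item Discard a class if some $n+i$ is divisible by $p^e$ for some $p\in P$.
This depends only on $n\bmod R$, and removes at most $k|P|2^{-e}N+O(1)$ integers
of $[1,N]$. On each remaining class, $s_i$ is a constant divisor of $R$, the
residue $m_i\bmod T$ is constant, and $\fl{(n+i)/R}=\fl{n/R}$.

\item Discard a class if $[cM,(c+1)M+k)$ is not contained in $[\sqrt N,N]$, or
contains a number $s2^r$ with $s\mid R$ and $r\ge0$. This removes
$O(\sqrt N+ML)=o(N)$ integers of $[1,N]$. On each remaining class, $\ell(m_i)$
is constant and lies in $[L/8,L]$, so $2^{t(m_i)}$ is $T/2$ or $T$. Hence
$a_i=a(m_i)$ is constant, $T/2\le a_i<2T$, and $a_i\equiv m_i\pmod{T/2}$.

\item Discard a class if $a_i=a_j$ for some $i\ne j$. In that case
\[
 s_j(n+i)\equiv s_i(n+j)\pmod{T/2}.
\]
If $s_i=s_j$, this is impossible, because $T/2>Rk$. Otherwise it has at most
$|s_i-s_j|\le R$ solutions $n$ modulo $T/2$. There are $O(1)$ choices of
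$i,j,s_i,s_j$, so this removes $O(N/T)=o(N)$ integers.
\end{enumerate}

Fix a remaining class and put $D_i=s_i\,(a_i^2)!$. Since
$a_i^2\ge T^2/4\ge RT$, we have $RT\mid D_i$, and so
\[
 x_{n+i}=\fl{(n+i)/D_i}\bmod b=\fl{n/D_i}\bmod b .
\]
If $a_i<a_j$, then $(a_j^2)!/(a_i^2)!$ is a product of at least $T\ge bs_i$
consecutive integers, so $bD_i\mid D_j$. Also $bD_i\mid M$. Listing the $D_i$ in
increasing order thus gives a chain of divisors
\[
 RT\mid D_{(1)}\mid bD_{(1)}\mid D_{(2)}\mid\dots\mid D_{(k)}\mid bD_{(k)}\mid M.
\]
In the mixed radix expansion of $n$ defined by this chain, the letters $x_{n+i}$
are $k$ different digits, each of radix $b$. The class fixes only $n\bmod RT$
and $\fl{n/M}$. So the window takes all $b^k$ values equally often on the class.

It follows that the counts of any two words of length $k$, over $n\le N$, differ
by at most $k|P|2^{-e}N+o(N)$. The same holds for aligned counts, since
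$n\bmod k$ is constant on each class. As $e$ is arbitrary, $x$ is normal.
\end{proof}

\end{document}
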